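\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\F}{\overline{\mathbb F}_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbf N}
\newcommand{\oh}{\mathscr O}
\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title[Eigensystems in large weight]{Siegel Hecke eigensystems (mod $p$)
are cuspidal in every large admissible weight}
\author{Claude}
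\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\ge2$, let $N\ge3$, and let $p\nmid N$ be prime. A Hecke eigensystem of
Siegel modular forms (mod $p$) of dimension $g$ and level $N$ can occur in a
given weight only if a congruence modulo $p-1$, imposed by the centre, holds.
We show that it occurs in the cusp forms of \emph{every} weight
$(k_1,\dots,k_g)$ that satisfies this congruence and has
$k_g\ge(g+\frac12)p^2+O(g^2p)$. The bound is explicit, is independent of $N$
and of the differences $k_i-k_g$, and covers scalar weights. For large $p$ it
cannot be lowered below $\frac g2p^2-O(gp)$. We also show that, for $p\ge g+2$,
every eigensystem of weight $\rho$ is cuspidal of weight
$\rho\otimes\det^{p^2-1}$. The proof uses the Cartier operator to prescribe
leading Taylor terms of cusp forms along the superspecial locus.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the set of weights in which a given system of
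Hecke eigenvalues (mod $p$) comes from a Siegel cusp form. Ghitza \cite{Gh2}
proved that this set is not empty. His argument controls neither the size nor
the shape of the weight, and he obtained an effective statement only for $g=1$.
Our main result, Theorem~\ref{thm:main}, determines the set completely beyond an
explicit bound: there it consists of all the weights allowed by the central
character. For instance, if $g$ is prime to $p-1$, every eigensystem comes from
a \emph{scalar-valued} cusp form of the same level and of weight less than
$(g+\frac12)(p+3)^2+p$. There is no restriction on the prime $p\nmid N$.

Two other theorems accompany it. Theorem~\ref{thm:shift} extends Ghitza's shift
of the weight by $p^2-1$ from $g=1$ to all $g$, for $p\ge g+2$, and gives an
explicit shift for the remaining primes. Theorem~\ref{thm:lower} shows that the
order of magnitude $gp^2$ in the main result is the true one. We do not
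determine the best coefficient of $p^2$; it lies between $g/2$ and $g+\frac12$.

Restriction to the superspecial locus goes back to Serre \cite{Se} and Ghitza
\cite{Gh1}. It was carried over to other Shimura varieties by Reduzzi \cite{Re},
Goldring--Koskivirta \cite{GK} and Terakado--Yu \cite{TY}, with the weight
allowed to vary. The closest earlier result is due to Yamauchi
\cite[Theorem 1.2]{Ya}: for $g=2$ and $p\ge5$, a cuspidal eigensystem has a twist
in some weight with $k_1-k_2\le1$ and $k_2\le p^4+p^2+2p+1$. In that case our
bound is $\frac52p^2+O(p)$.

In \S\ref{s:ell} we go through the case $g=1$, which shows the plan of the proof.
In \S\ref{s:hodge} we bound the negativity of the Hodge bundle. The theorems are
stated in \S\ref{s:state}. In \S\ref{s:ss} we construct cusp forms with prescribed
leading terms at the superspecial points, and in \S\ref{s:rep} we show that these
terms involve all the relevant representations of a finite unitary group.
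Section~\ref{s:proof} completes the proofs of the first two theorems. The lower
bound is proved in \S\ref{s:galois}, the only section that uses automorphic or
Galois representations.

\section{The elliptic case: $g=1$}\label{s:ell}
The following is a direct consequence of \cite{Se} and \cite[\S2]{Gh2}.

\begin{prop}
Let $g=1$, and let $\Phi$ be an eigensystem (mod $p$) of weight $w$. Then $\Phi$
comes from a cusp form of weight $k$ for every $k>p^2+1$ with
$k\equiv w\pmod{p-1}$.
\end{prop}
\begin{proof}
Let $SS_j$ be the space of forms of weight $j$ on the supersingular locus. By
the cited papers, it depends only on $j$ modulo $p^2-1$, it is a quotient of the
space $S_j$ of cusp forms when $j>p+1$, and $\Phi$ occurs in $SS_{w'}$ for some
$w'\equiv w\pmod{p-1}$. Choose $0\le n\le p$ such that $j=k-n(p-1)$ is congruent
to $w'$ modulo $p^2-1$. Then $j>p+1$, so $\Phi$ occurs in $S_j$. Now multiply by
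the $n$-th power of the Hasse invariant.
\end{proof}

For $g>1$, products of minors of the Hasse--Witt matrix will replace the powers
of the Hasse invariant. Proposition~\ref{prop:interp} will replace the
surjectivity of $S_j\to SS_j$, and Proposition~\ref{prop:rep} the choice of $n$.

\section{The Hodge bundle on the toroidal compactification}\label{s:hodge}
From now on $g\ge2$, $N\ge3$ and $p\nmid N$. We put
\[
d=\frac{g(g+1)}2,\qquad s=\frac{p^2+1}{p-1}\le p+3,\qquad k_0=g+p+(g-1)s .
\]
Let $U$ be the moduli space over $\F$ of principally polarized abelian varieties
of dimension $g$ with level $N$ structure (symplectic up to a similitude). We use
the following results of \cite[Chapters IV, V]{FC}. There is a smooth projective
toroidal compactification $Y$ of $U$, of dimension $d$, with boundary divisor $D$.
It carries a semi-abelian scheme with Hodge bundle $\E$. The line bundle
$\omega=\det\E$ comes from an ample line bundle on the Satake compactification
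$X$, and the canonical bundle is $K_Y=\omega^{g+1}(-D)$.

A representation $\rho$ of $\GL_g$ over $\F$ gives a vector bundle $\E_\rho$, and
\[
M_\rho=H^0(Y,\E_\rho)=H^0(U,\E_\rho),\qquad S_\rho=H^0(Y,\E_\rho(-D))
\]
are the spaces of modular forms and of cusp forms (compare \cite[\S7]{Gh2}). We
write $M_k$ and $S_k$ when $\rho=\det^k$. A superscript $(q)$ denotes pullback by
the $q$-power Frobenius.

The next lemma is proved by dividing by a height one subgroup attached to the
Harder--Narasimhan filtration, a device used by R\"ossler \cite{Ro} and Yuan
\cite{Yu}.

\begin{lem}\label{lem:slope}
Let $C\to Y$ be a morphism from a smooth projective curve, and let
$W\subset\E^\vee|_C$ be the step of the Harder--Narasimhan filtration that
collects the positive slopes. Then $(p-1)\deg W\le\deg\omega|_C$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the semi-abelian scheme over $C$, so that
$\Lie\mathcal A=\E^\vee|_C$. The $p$-operation gives a linear map
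$W^{(p)}\to\Lie\mathcal A/W$. We first treat the case in which the
Harder--Narasimhan quotients are strongly semistable. Then the source of this map
has positive slopes and the target does not, so the map is zero. Hence
$W=\Lie H$ for a finite flat subgroup $H$ of the Frobenius kernel
$\mathcal A[F]$. The quotient $\mathcal A'=\mathcal A/H$ is semi-abelian, and there
is an exact sequence of groups of height one
\[
0\to\mathcal A[F]/H\to\mathcal A'[F]\to H^{(p)}\to0 .
\]
Taking Lie algebras, we get $\deg\Lie\mathcal A'=-\deg\omega|_C+(p-1)\deg W$. The
Hodge bundle of a semi-abelian scheme over $C$ has nonnegative degree
\cite[\S V.2]{FC}, and the inequality follows. (A toric part of the generic fibre
extends to a subtorus, contributes degree $0$, and can be divided out.)

In general the quotients become strongly semistable after a Frobenius pullback
\cite[Theorem 2.7]{La}. Since $\deg W$ is the largest degree of a subbundle, the
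inequality for the pullback implies the one for $C$.
\end{proof}

For $1\le r\le g$ let $\mathscr V_r=\bigwedge^r\E\otimes(\bigwedge^r\E^{(p)})^\vee$.
Put $s_r=s$ for $r<g$, and $s_g=p-1$.

\begin{prop}\label{prop:gen}
Let $x\in U$ and $\epsilon>0$. For every large $n$ there is an integer
$j\le(s_r+\epsilon)n$ such that $\Sym^n\mathscr V_r\otimes\omega^j$ is generated at
$x$ by global sections.
\end{prop}
\begin{proof}
For $r=g$ this is clear, as $\mathscr V_g=\omega^{1-p}$. Let $r<g$. We claim that
the rational twist of $\mathscr V_r$ by $\omega^s$ is nef. This can be tested on
curves $C\to Y$ on which the Harder--Narasimhan quotients of $\E$ are strongly
semistable. Put $e=\deg\omega|_C$. By Lemma~\ref{lem:slope}, any sum of $r$ of the
$g$ slopes of $\E|_C$ lies between $-e/(p-1)$ and $pe/(p-1)$. Exterior powers and
tensor products preserve strong semistability \cite{RR}. So all slopes of
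$\mathscr V_r|_C$ are at least $-(1+p^2)e/(p-1)=-se$, which proves the claim.

Let $L$ be ample on $Y$. As $\omega$ is ample on $X$ and $Y\to X$ is an
isomorphism over $U$, there is a map $L\to\omega^a$, for some $a>0$, which is an
isomorphism at $x$. Choose an integer $b>a/\epsilon$ with $bs\in\Z$. By the claim,
$\oh(b)\otimes\omega^{bs}\otimes L$ is ample on $\mathbb P(\mathscr V_r)$. Write
$n=bn'+n''$ with $0\le n''<b$. Serre's vanishing theorem, applied for each $n''$,
shows that $\Sym^n\mathscr V_r\otimes(\omega^{bs}\otimes L)^{n'}$ is generated at $x$
when $n$ is large. Take $j=(bs+a)n'$.
\end{proof}

\section{Hecke eigensystems (mod $p$)}\label{s:state}
Let $\mathscr H$ be the Hecke algebra of $\operatorname{GSp}_{2g}$ away from $Np$.
A double coset $T$ gives finite \'etale maps $p_1,p_2:U'\to U$ and a prime-to-$p$
quasi-isogeny $\phi$ between the two pullbacks of the universal abelian scheme,
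which multiplies the polarization by a number $\nu(T)$. It acts on $M_\rho$ and
$S_\rho$ by $Tf=\tr_{p_1}(\phi^*p_2^*f)$. This is the classical normalization, up to
a power of $\nu(T)$ that does not depend on the weight.

A homomorphism $\Phi:\mathscr H\to\F$ \emph{occurs} in a module if it is the system
of eigenvalues of a nonzero vector. If it occurs in a subquotient of a
finite-dimensional module, it occurs in the module, because $\mathscr H$ is
commutative. An \emph{eigensystem} is a $\Phi$ that occurs in some $M_\rho$. The
\emph{twist} $\Phi\otimes\nu^a$ sends $T$ to $\nu(T)^a\Phi(T)$.

We call $\rho$ \emph{homogeneous} if scalars $z$ act by $z^{\deg\rho}$, and
\emph{polynomial} if its matrix coefficients are polynomials. Every $\rho$ is a sum
of homogeneous representations. For a prime $\ell\equiv1\pmod N$, $\ell\ne p$, the
operator given by multiplication by $\ell$ acts on $M_\rho$ as $\ell^{\deg\rho}$.
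So an eigensystem has a well defined degree $\deg\Phi\in\Z/(p-1)$, and it can occur
in a homogeneous weight $\rho$ only if $\deg\rho\equiv\deg\Phi$. We call such weights
\emph{admissible} for $\Phi$. Twisting by $\nu^a$ adds $2a$ to the degree.

Here is the main result.

\begin{thm}\label{thm:main}
Put $K=(g+\frac12)(p+3)^2$. Let $\rho\ne0$ be homogeneous, and assume that
\begin{enumerate}
\item[(a)] $M_\rho\ne0$ and $k\ge K$, or
\item[(b)] $\rho$ is polynomial and $k\ge K+d(p+3)$.
\end{enumerate}
Then an eigensystem $\Phi$ occurs in $S_{\rho\otimes\det^k}$ if and only if
\[
\deg\Phi\equiv\deg\rho+gk\pmod{p-1}.
\]
Moreover, every twist of an eigensystem is an eigensystem.
\end{thm}

The weight from which $\Phi$ originally came plays no role. Case (b) applies to
the simple, Weyl and dual Weyl modules of any highest weight
$k_1\ge\dots\ge k_g\ge K+d(p+3)$. Case (a) with $\rho$ trivial gives:

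\begin{cor}
An eigensystem $\Phi$ occurs in a scalar weight if and only if $\gcd(g,p-1)$
divides $\deg\Phi$. It then occurs in $S_k$ for every $k\ge K$ with
$gk\equiv\deg\Phi\pmod{p-1}$. If $g$ is odd, every eigensystem has a twist with
this property.
\end{cor}

If we start from a weight in which $\Phi$ occurs, a smaller shift is enough, and
multiplicities are kept.

\begin{thm}\label{thm:shift}
Let $\rho$ be arbitrary, and let $j=a(p+1)>k_0$ with $a\in\Z$. The dimension of the
generalized $\Phi$-eigenspace of $M_\rho$ is at most that of the generalized
$(\Phi\otimes\nu^{ga})$-eigenspace of $S_{\rho\otimes\det^j}$. In particular, if
$p\ge g+2$, every eigensystem of $M_\rho$ occurs in $S_{\rho\otimes\det^{p^2-1}}$.
\end{thm}

The last theorem shows that, for large $p$, the bound $K$ is optimal up to a
factor $2+1/g+o(1)$.

\begin{thm}\label{thm:lower}
Let $p>\max(16g,d)$. There are a level $N$ prime to $p$ and an eigensystem $\Phi$
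of level $N$ and degree $0$ such that
\begin{enumerate}
\item[(a)] no twist of $\Phi$ occurs in $M_k$ for any $k\le\frac{g-1}2p^2-6gp$;
\item[(b)] no twist of $\Phi$ occurs in $S_k$ for the admissible weight
$k=(p-1)(\lfloor gp/2\rfloor-2g)$.
\end{enumerate}
\end{thm}

\section{Superspecial forms}\label{s:ss}
Let $\Sigma\subset U$ be the reduced superspecial locus. It is finite, meets every
component of $U$, and is stable under prime-to-$p$ isogenies. We recall the
constructions of \cite{Gh1} in the form we need. Let $J$ be the antidiagonal matrix
of ones, and put
\[
G=\GU_g(\mathbb F_{p^2})=\{M\in\GL_g(\F):\ \tp MJM^{(p)}=\nu(M)J,\ \nu(M)\in\Fp^\times\}.
\]
This finite group is stable under transposition, and $\det^{p+1}=\nu^g$ on it.

Verschiebung gives a surjection $V:H^1_{dR}\to\E^{(p)}$, whose kernel at a point
$x\in\Sigma$ is $\E_x$. The polarization therefore defines a perfect pairing
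$\beta:\E_x\times\E_x^{(p)}\to\F$ by $\beta(e,Vh)=\langle e,h\rangle$. A \emph{frame}
at $x$ is a basis $\eta$ of $\E_x$ with $\beta(\eta_i,\eta_j^{(p)})=c(\eta)J_{ij}$ for
some $c(\eta)\in\Fp^\times$. Frames exist by Lang's theorem and form a $G$-torsor.
Pullback by a prime-to-$p$ quasi-isogeny that scales the polarization takes frames
to frames, and scales $c$ by the same factor.

For a representation $\tau$ of $G$, the space $SS_\tau$ of \emph{superspecial forms}
consists of the $\tau$-valued functions on pairs $(x,\eta)$ with
$f(x,\eta M)=\tau(M)^{-1}f(x,\eta)$. It is an $\mathscr H$-module and is exact in
$\tau$. Multiplication by $c^{-a}$ identifies $SS_{\tau\otimes\nu^a}$ with the twist
of $SS_\tau$ by $\nu^a$. The description of the pairs $(x,\eta)$ as double cosets of
a quaternionic unitary similitude group \cite{Gh1}, together with weak
approximation at $p$, gives:

\begin{fact}\label{fact:trans}
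For any two pairs $(x,\eta)$ and $(x_0,\eta_0)$ there is a prime-to-$p$
quasi-isogeny $\phi:A_x\to A_{x_0}$ that respects the polarizations up to a scalar
and satisfies $\phi^*\eta_0=\eta$.
\end{fact}

Let $\nabla$ be the Gauss--Manin connection. By Kodaira--Spencer, the elements
$x_{ij}=x_{ji}=c(\eta)^{-1}\langle\eta_i,\nabla\eta_j\rangle$, $i\le j$, form a basis
of the cotangent space at $x$. This basis is compatible with Hecke
correspondences. So a frame identifies the graded ring of $\oh_{U,x}$ with
\[
P=\F[x_{ij}]=\bigoplus_{n\ge0}P^n,
\]
on which $M\in G$ acts by the substitution
$(x_{ij})\mapsto\nu(M)^{-1}\,\tp M(x_{ij})M$. We filter modular forms by their order of
vanishing along $\Sigma$. Leading terms give Hecke-equivariant injections
\begin{equation}\label{eq:gr}
\gr^nS_\rho\subset\gr^nM_\rho\hookrightarrow SS_{\rho\otimes P^n}.
\end{equation}
The filtration is separated, so every eigensystem occurs in $SS_\tau$ for some
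irreducible $\tau$.

The map $V$ is horizontal for the canonical connection on $\E^{(p)}$. Hence the
derivative at $x$ of $V:\E\to\E^{(p)}$ satisfies
$\beta(\eta_i,dV(\eta_j))=\langle\eta_i,\nabla\eta_j\rangle$. In suitable bases, then,
\emph{the Hasse--Witt matrix vanishes at $x$ and has linear part $(x_{ij})$}.

Let $P_m\subset P$ be the span of the products of at most $m$ minors, of any sizes,
of the matrix $(x_{ij})$. It is a graded $G$-submodule.

\begin{prop}\label{prop:interp}
Let $k>k_0+ms$, let $\eta$ be a frame at $x\in\Sigma$, and let $u\in P_m\cap P^n$.
There is an $h\in S_k$ that vanishes to order at least $n$ at $x$, with term of
degree $n$ equal to $u$, and vanishes to order greater than $n$ at the other
points of $\Sigma$.
\end{prop}

We deduce this effective statement from the asymptotic
Proposition~\ref{prop:gen} by means of the trace of Frobenius, following the idea
of Musta\c t\u a and Schwede \cite{MS}.

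\begin{proof}
Let $q$ be a power of $p$. The iterated Cartier operator is a $q^{-1}$-linear map
$\Tr:K_Y\to K_Y$. In local coordinates it sends $t^\alpha\,dt$ to $t^{\alpha'}dt$ if
$\alpha_i+1=q(\alpha_i'+1)$ for all $i$, and it kills the other monomials. It
induces a map
\[
\Tr:S_{g+1+q(k-g-1)}\longrightarrow S_k .
\]
A form of order at least $qn+d(q-1)$ at a point of $U$ goes to a form of order at
least $n$. The term of degree $n$ of the image is obtained by applying $\Tr$ to
the term of degree $qn+d(q-1)$.

Let $\Delta$ be the product of the $g$ upper right minors
$\det(x_{i,g-r+j})_{1\le i,j\le r}$, $1\le r\le g$. It has degree $d$. Give $x_{ij}$
the weight $ij$. By the rearrangement inequality, the diagonal term of each minor
is its only term of largest weight. So the term of largest weight of $\Delta$ is
$\prod_{i\le j}x_{ij}$, and $\prod_{i\le j}x_{ij}^{q-1}$ has coefficient $1$ in
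$\Delta^{q-1}$. Therefore
\begin{equation}\label{eq:tr}
\Tr(\Delta^{q-1}u^q\,dx)=u\,dx .
\end{equation}

We may assume that $u$ is a product of at most $m$ minors. The map
$\mathscr V_r\to\oh_Y$ given by $\bigwedge^rV$ lands in the $r$-th power of the ideal
of $\Sigma$, and its leading terms at $x$ are the $r\times r$ minors of $(x_{ij})$.
By Proposition~\ref{prop:gen}, for large $n'$ the $n'$-th power of such a minor is
the leading term at $x$ of a scalar form of weight at most $(s_r+\epsilon)n'$ which
has order at least $rn'$ along all of $\Sigma$. Multiplying such forms, we get
for large $q$ a form $h_1$ of order at least $qn+d(q-1)$ along $\Sigma$, with leading
term $\Delta^{q-1}u^q$ at $x$, and of weight at most
\[
q\bigl(p-1+(g-1+m)s+(g+m)\epsilon\bigr).
\]
For small $\epsilon$ the factor of $q$ here is less than $k-g-1$. So the difference
$j$ between $g+1+q(k-g-1)$ and the weight of $h_1$ tends to infinity with $q$. By
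Serre's vanishing theorem on $X$, for large $j$ there is an $h_2\in S_j$ that is
nonzero at $x$ and zero on $\Sigma\setminus\{x\}$. By \eqref{eq:tr}, a scalar multiple
of $\Tr(h_1h_2)$ has the required properties.
\end{proof}

\section{Representations of $\GU_g(\mathbb F_{p^2})$}\label{s:rep}

\begin{prop}\label{prop:rep}
Let $m=(g+\frac12)(p+1)$. Let $\rho$ be a representation of $G$ on which
$\Fp^\times$ acts by a character, and let $0\ne w\in\rho\otimes P$. Every irreducible
representation of $G$ on which $\Fp^\times$ acts by that character is a composition
factor of the $G$-module generated by $P_mw$.
\end{prop}

We set up some notation. Let $B\subset\GL_g$ be the lower triangular group, $U^+$
the upper unitriangular group, and $T_G$ the diagonal subgroup of $G$. Let
$e_1,\dots,e_g$ be the standard basis of $\Z^g$, and put
\[
e_A=\sum_{a\in A}e_a,\qquad\varpi_r=e_1+\dots+e_r,\qquad
\delta=\varpi_1+\dots+\varpi_{g-1}.
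\]
We write $|\kappa|$ for the sum of the coordinates of $\kappa\in\Z^g$. The group $G$
acts by right translation on the polynomials in a $g\times g$ matrix $y$. For a
partition $\kappa$, let $R_\kappa$ be the space of polynomials with
$F(by)=\kappa(b)F(y)$ for all $b\in B$. It is the dual Weyl module of highest weight
$\kappa$. If $\kappa=\sum_a\varpi_{r_a}$, it is spanned by the products over $a$ of
minors on the first $r_a$ rows \cite[\S3]{DEP}. Let $\Pi^\kappa\in R_\kappa$ be the
product of leading principal minors; it equals $1$ on $U^+$.

The set $BG$ is a finite disjoint union of cosets $Bz$. The graded ring of $\GL_g$
along $BG$ is thus induced from the graded ring along $B$, which is a domain with
an action of $B\cap G$. We say that $F$ is \emph{concentrated} if its order of
vanishing along $B$ is smaller than its order along every other coset $Bz$.

\begin{lem}\label{lem:conc}
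For every character $\chi$ of $T_G/\Fp^\times$ there are a partition $\lambda$ with
$\lambda_1\le m$ and a concentrated $F\in R_{2\lambda}\otimes\nu^{-|\lambda|}$ whose
initial form along $B$ is a $\chi$-eigenvector of $T_G$.
\end{lem}
\begin{proof}
We use three kinds of factors. Let $y_a$ be the rows of $y$, and put
$(y_a,y_b)=\sum_cy_{ac}\,y_{b,g+1-c}^{\,p}$. Right translation by $M\in G$ multiplies
this function by $\nu(M)$. It vanishes on $BG$ if $a+b\le g$.

(i) \emph{There is an $F_0\in R_{p\delta}$ with $F_0(1)=1$ that vanishes on the cosets
$Bz\ne B$.} Indeed, $R_{(p-1)\delta}$ is the Steinberg module, which is free of rank
one over the group algebra of the $p$-group $U^+\cap G$ \cite[Chapter 9]{Hu}. Its
fixed line is spanned by $\Pi^{(p-1)\delta}$. Restriction of functions to $U^+\cap G$
is injective on this line, hence injective, hence bijective. Take the element
that restricts to the characteristic function of $1$, and multiply it by
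$\Pi^\delta$. This works because the cosets $Bz$ on which $\Pi^\delta\ne0$ are
represented by $U^+\cap G$.

(ii) Let $0\le i\le g$, and let $A\subset[1,i]$ and $C\subset[i+1,g]$ both have $r$
elements. Put $C'=g+1-C$ and
\[
\sigma=\det\begin{pmatrix}\bigl((y_a,y_b)\bigr)_{a,b}&(y_{ac})_{a,c}\\
(y_{bc'}^{\,p})_{c',b}&0\end{pmatrix},
\]
where $a\le i$, $b\le g-i$, $c\in[1,i]\setminus A$ and $c'\in[1,g-i]\setminus C'$.
Then $\sigma\in R_{\varpi_i+p\varpi_{g-i}}$. Each term of the determinant contains $r$
entries of the upper left block, so $\sigma$ has order at least $r$ along $BG$. On
$U^+$, its lowest term at $1$ is $\pm\det(y_{ac})_{a\in A,\,c\in C}$. So its order along
$B$ is $r$, and its initial form has weight $\varpi_i+p\varpi_{g-i}-e_A+e_C$.

(iii) The function $H=(y_1,y_1)\in R_{(p+1)\varpi_1}$ is a $\nu$-eigenvector of $G$. It
has the same order along all cosets.

Next let $\Lambda\subset\Z^g$ be spanned by the vectors $pe_a+e_{g+1-a}$, each of which
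restricts to $\nu$ on $T_G$. It contains
\[
\ell_i=p\varpi_{g-i}-\varpi_i+\varpi_g\qquad(0\le i\le g).
\]
Call $\mu$ \emph{reduced} if $0\le\mu_a-\mu_{a+1}\le p-1$ for $a<g$ and
$0\le\mu_g\le p$. Every class modulo $\Lambda$ has a reduced representative. To see
this, add a multiple of $\ell_1+\dots+\ell_{g-1}$ to get a dominant representative.
As long as some $\mu_a-\mu_{a+1}\ge p$, subtract $\ell_{g-a}$; this keeps $\mu$
dominant and lowers $\mu_1-\mu_g$. Finally add a multiple of $\ell_0=(p+1)\varpi_g$.

If $p=2$, then $\nu=1$ and $T_G$ has odd order. So $\chi$ is the restriction of
$2(\delta+\mu)$ for some reduced $\mu$. We take $F=F_0\Pi^{2\mu}$, for which
$\lambda_1\le2g\le m$.

Let $p$ be odd. For $|\kappa|$ even, put $[\kappa]=\kappa\cdot\nu^{-|\kappa|/2}$. The
common kernel of these characters of $T_G$ is $\Fp^\times$, so $\chi$ is one of them.
Changing $\kappa$ modulo $\Lambda$ changes $[\kappa]$ by a power of the quadratic
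character $\varepsilon=\nu^{(p-1)/2}$. So we can choose
\[
\kappa^*=(p+2)\delta+\varpi_g+\mu,\qquad\mu\text{ reduced},
\]
with $|\kappa^*|$ even and $[\kappa^*]\in\{\chi,\chi\varepsilon\}$.

Let $A_i$ and $C_i$ be the sets of positions in $[1,i]$ and in $[i+1,g]$ at which
$\kappa^*+\ell_i$ is odd. The number $b_i=|A_i|-|C_i|$ is even, and $b_0\le0\le b_g$.
Since $\ell_{i-1}-\ell_i=e_i+pe_{g+1-i}$, we have $b_i-b_{i-1}\in\{0,2\}$. Hence $b_i=0$
for some $i$. For this $i$, take $A=A_i$ and $C=C_i$ in (ii), and put
\[
F=F_0\,\sigma\,\Pi^{\mu'},\qquad
\mu'=(2\delta+\varpi_g+\mu)+(\varpi_g-2\varpi_i+e_A-e_C).
\]
The second bracket has entries in $\{-1,0,1\}$, so $\mu'$ is a partition. The
function $F$ is concentrated. It lies in $R_\kappa$ for
$\kappa=\kappa^*+\ell_i+e_A-e_C$, all of whose coordinates are even. After twisting by
$\nu^{-|\kappa|/2}$, its initial form has character
$[\kappa^*+\ell_i]\in\{\chi,\chi\varepsilon\}$. In the second case we multiply $F$ by $H$,
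which changes the character by $\nu^{1-(p+1)/2}=\varepsilon$. In both cases
\[
2\lambda_1\le\kappa_1^*+2(p+1)\le(g-1)(2p+1)+3(p+1)\le2m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
The substitution $(x_{ij})=\tp y\diag(t_1,\dots,t_g)\,y$ embeds $P$ in $\F[t,y]$. It is
equivariant if $G$ acts on the $t_a$ by $\nu^{-1}$. Order the monomials in $t$
lexicographically. By the Cauchy--Binet formula, the minor of $(x_{ij})$ with $r$
rows $I$ and columns $I'$ has leading term $t_1\cdots t_r\,y_Iy_{I'}$, where $y_I$ is the
minor of $y$ on the first $r$ rows and the columns $I$. So if $\lambda_1\le m$ and
$0\ne F\in R_{2\lambda}$, then $t^\lambda F$ is the leading term of an element of $P_m$.

Let $t^{\lambda^0}w_0$ be the leading term of $w$. After replacing $w$ by a
$G$-translate, we may assume that the order of $w_0$ along $B$ is the least of its
orders along the cosets $Bz$. Let $w_1$ be the initial form of $t^{\lambda^0}w_0$ along
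$B$, and let $\chi_0$ be a character of $T_G$ in which $w_1$ has a nonzero component.

Let $\chi$ and $F$ be as in Lemma~\ref{lem:conc}, and let $F_1$ be the initial form of
$t^\lambda F$. Take first leading terms in $t$, and then initial forms along $BG$. Both
filtrations are $G$-stable, so the $G$-module generated by $w_1F_1$ is a subquotient
of the one generated by $P_mw$. As $F$ is concentrated, $w_1F_1$ is supported on the
coset $B$. The module it generates is therefore induced from $B\cap G$. Since
$w_1F_1$ has a nonzero $\chi_0\chi$-component, this module has
$\Ind_{B\cap G}^G(\chi_0\chi)$ as a subquotient.

The group $B\cap G$ is an extension of $T_G$ by a $p$-group, so every irreducible
$\tau$ is a quotient of $\Ind_{B\cap G}^G\chi'$ for some character $\chi'$. If $\tau$ and
$\rho$ agree on $\Fp^\times$, we take $\chi=\chi'\chi_0^{-1}$.
\end{proof}

\section{Proof of the main result}\label{s:proof}
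Keep $m=(g+\frac12)(p+1)$. From $s\le p+3$ we get
\begin{equation}\label{eq:K}
k_0+ms\le K-(g+1)p-2g-6<K-(g+2).
\end{equation}

\begin{prop}\label{prop:all}
Let $\rho$ be homogeneous with $M_\rho\ne0$, and let $k>k_0+ms$. Let $\tau$ be an
irreducible representation of $G$ on which $z\in\Fp^\times$ acts by $z^{\deg\rho+gk}$.
Then $SS_\tau$ is an $\mathscr H$-subquotient of $S_{\rho\otimes\det^k}$.
\end{prop}
\begin{proof}
Take $0\ne f\in M_\rho$. Let $n_0$ be its order along $\Sigma$, attained at $x_0$, and
let $w\in\rho\otimes P^{n_0}$ be its leading term in a frame $\eta_0$ at $x_0$. Let
$W=\bigoplus W^n$ be the graded $G$-module generated by $P_mw$.

Fix a pair $(x,\eta)$ and take $\phi$ as in Fact~\ref{fact:trans}. It is a point of a
prime-to-$p$ Hecke correspondence, possibly involving primes that divide $N$. That
is, there are a level $N'$ divisible by $N$ and prime to $p$, with moduli space
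$U'$, and finite \'etale maps $p_1,p_2:U'\to U$, with $p_1$ the forgetful map, such
that $\phi$ is the fibre of the universal quasi-isogeny at a point $x'$ above
$(x,x_0)$. The form $f'=\phi^*p_2^*f$ of level $N'$ has order at least $n_0$ at all
superspecial points, and has leading term $w$ at $(x',\eta)$.

Given $u\in P_m\cap P^n$, apply Proposition~\ref{prop:interp} at level $N'$ to
$(x',\eta)$ and $u$, to get a cusp form $h$. Then $\tr_{p_1}(hf')$ lies in
$S_{\rho\otimes\det^k}$ and has order at least $n_0+n$ along $\Sigma$. Its term of that
degree is $uw$ at $(x,\eta)$ and zero at the other points of $\Sigma$. Letting $x$,
$\eta$ and $u$ vary, we find that under \eqref{eq:gr}
\[
\gr^nS_{\rho\otimes\det^k}\supset SS_{W^n\otimes\det^k}\qquad\text{for all }n .
\]
By Proposition~\ref{prop:rep}, $\tau\otimes\det^{-k}$ is a composition factor of some
$W^n$.
\end{proof}

\begin{lem}\label{lem:nonzero}
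If $\rho\ne0$ is polynomial and $c>g+1+ds$, then $M_{\rho\otimes\det^c}\ne0$.
\end{lem}
\begin{proof}
We may assume that $\rho$ is irreducible, hence defined over $\Fp$. As $\omega$ is ample
on $X$, there is a nonzero $f\in M_{\rho\otimes\det^a}$ for some $a$. Since $\rho$ is
polynomial, the iterated Verschiebung $\E\to\E^{(q)}$ induces a map
$\E_\rho\to\E_\rho^{(q)}$, which is an isomorphism on the dense ordinary locus. Let
$f_q\in H^0(Y,\E_\rho^{(q)}\otimes\omega^a)$ be the image of $f$. Choose $x\in\Sigma$ on a
component where $f\ne0$.

For large $q$, the weight $k'=g+1+q(c-g-1)-a$ exceeds $k_0+d(q-1)s$. By
Proposition~\ref{prop:interp}, every monomial in the $x_{ij}$ with exponents less
than $q$ is then the leading term at $x$ of an element of $S_{k'}$. By Nakayama's
lemma, $S_{k'}$ generates the stalk of $\omega^{k'}$ over the ring of $q$-th powers in
$\oh_{U,x}$. The pairing $(h,h')\mapsto\Tr(hh')$ is perfect, so $\Tr(hf_q)\ne0$ for some
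$h\in S_{k'}$. This is a section of $K_Y\otimes\omega^{c-g-1}\otimes\E_\rho$, that is, a
cusp form of weight $\rho\otimes\det^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in \S\ref{s:state} that the congruence is necessary. Conversely, $\Phi$ occurs
in $SS_\tau$ for an irreducible $\tau$, on which $z\in\Fp^\times$ acts by $z^{\deg\Phi}$.
In case (a) we apply Proposition~\ref{prop:all}, using \eqref{eq:K}. In case (b), let
$c$ be the least integer greater than $g+1+ds$. Then $k-c>k_0+ms$ by \eqref{eq:K},
and by Lemma~\ref{lem:nonzero} we may apply the proposition to $\rho\otimes\det^c$ and
$k-c$. Finally, $\Phi\otimes\nu^a$ occurs in $SS_{\tau\otimes\nu^a}$, so the same argument
with a polynomial $\rho$ of suitable degree shows that it is an eigensystem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
On $G$ we have $\det^j=\nu^{ga}$. By Proposition~\ref{prop:interp} with $m=0$, there is an
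$h\in S_j$ whose restriction to $\Sigma$ is the function $c(\eta)^{-ga}$. Multiplication
by $h$ maps $M_\rho$ to $S_{\rho\otimes\det^j}$ and respects the filtrations. By
\eqref{eq:gr}, the induced maps on graded pieces are injective, and they are
Hecke-equivariant up to the twist by $\nu^{ga}$. This proves the first assertion.
If $g\le p-2$, then $k_0\le2p-2+(p-3)s<p^2-3$, so we may take $a=p-1$.
\end{proof}

\section{Comparison with Galois representations}\label{s:galois}
We now prove Theorem~\ref{thm:lower}, starting with a local statement. Let $p$ be
odd, and let $O$ be the ring of integers of a finite extension of $\Q_p$, with
residue field $\mathbb F$. The cyclotomic character has Hodge--Tate weight $1$, and
$\chi$ now denotes its reduction. An extension of $\chi^i$ by $\chi^{i+1}$ is
\emph{tr\`es ramifi\'ee} if its class in
$H^1(\Q_p,\mathbb F(1))=\Q_p^\times\otimes\mathbb F$ has nonzero valuation.

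\begin{prop}\label{prop:local}
Let $L$ be a stable $O$-lattice in a crystalline representation of $G_{\Q_p}$, with
multiset of Hodge--Tate weights $\mathbf h$. Assume that:
\begin{enumerate}
\item $L\otimes\mathbb F$ has a filtration with quotients
$\chi^g,\chi^{g-1},\dots,\chi^{-g}$, beginning with the subobject, in which any two
consecutive quotients form a tr\`es ramifi\'ee extension;
\item the set $\{h+j:h\in\mathbf h,\ 0\le j<g\}$ maps injectively to $\Z/p$.
\end{enumerate}
Then there are integers $u_{-g},\dots,u_g$ with $u_{i+1}-u_i\ge g$ such that the numbers
$r_i=ip+(p-1)u_i$ lie in $[\min\mathbf h,\max\mathbf h]$ and agree with $\mathbf h$ as a
multiset modulo $p$.
\end{prop}

Congruences of the last kind come from the integrality of Sen's operator; see
Berger \cite{Be2}, Gao--Liu \cite{GL} and Bhatt--Gee--Kisin \cite{BGK}. What we add
is the spacing of the $u_i$.

\begin{proof}
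Let $A=O[[\pi]]$, with the usual actions of $\varphi$ and $\Gamma=\Z_p^\times$, and put
$Q=\varphi(\pi)/\pi$. We use the Wach module $\N$ of $L$; see \cite{Be1} and
\cite[\S1]{Be2}. It is a free $\Gamma$-stable $A$-lattice in the
$(\varphi,\Gamma)$-module of $L$, and $\Gamma$ acts trivially on $\N/\pi$. One has
$Q^{-\min\mathbf h}\N\subset\varphi^*\N\subset Q^{-\max\mathbf h}\N$. After inverting $p$,
the elementary divisors of $\N$ with respect to $\varphi^*\N$ are the $Q^h$,
$h\in\mathbf h$.

The filtration in (1) induces one on $\N\otimes\mathbb F$, with free quotients of rank
one. The quotient belonging to $\chi^i$ is $\pi^{-r_i}\mathbb F[[\pi]](i)$ for some integer
$r_i$. The condition on $\Gamma$ gives $r_i\equiv i\pmod{p-1}$, which defines $u_i$. The
condition on $\varphi$ gives $r_i\in[\min\mathbf h,\max\mathbf h]$. This quotient is the
reduction of the Wach module of $O(r_i)$.

Write $\Gamma=\mu_{p-1}\times\overline{\langle\gamma\rangle}$ with $\gamma=1+p$, and denote
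$\mu_{p-1}$-invariants by a superscript $0$. Then $A^0=O[[\pi_0]]$, where
$\pi_0=-p+\sum_{a\in\Fp}(1+\pi)^{[a]}$ and $[a]$ is the Teichm\"uller lift. The element
$Q_0=\pi_0+p$ is a unit times $Q$. The module $\N^0$ is free over $A^0$ and spans $\N$.
The $O$-linear operator $\Theta=\pi_0^{-1}(\gamma-1)$ preserves $\N^0$ and each
$Q_0^j\N^0$.

We compute $\Theta$ after inverting $p$. The $\pi$-adic completion of $\N[1/p]$ has a
$\gamma$-invariant basis, because $\gamma$ acts on $\pi^j\N/\pi^{j+1}\N$ by $(1+p)^j$. Hence
so does the $Q$-adic completion of $\varphi^*\N[1/p]$. The $Q$-adic completion of
$A[1/p]$ is $E[[t]]$, where $E=O\otimes\Q_p(\mu_p)$, $t=\log(1+\pi)$ and $\gamma t=(1+p)t$.
The completion of $\N[1/p]$ is a $\gamma$-stable lattice in a trivial module over
$E((t))$, so it is isomorphic to $\bigoplus_{h\in\mathbf h}t^hE[[t]]$. On the summand of
index $h$, taken modulo $t^g$, the operator $\Theta$ is triangular with the distinct
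diagonal entries $\theta_{h+j}$, $0\le j<g$, where
\[
\theta_n=\bigl(1-(1+p)^n\bigr)/p\equiv-n\pmod p .
\]

This has two consequences. First, the eigenvalues of $\Theta$ on
$(\N^0\otimes\mathbb F)/\pi_0$ are the $-h$. The same computation for each $O(r_i)$ shows
that they are also the $-r_i$. This is the asserted congruence. Second, by (2), on
$\N^0/Q_0^g$ the operator $\Theta$ is killed by a monic polynomial whose roots are
distinct modulo $p$. So $\Theta$ is semisimple on $(\N^0\otimes\mathbb F)/\pi_0^g$.

Fix $i$ and put $n=u_{i+1}-u_i$. The last conclusion also holds for $L(-r_i)$, which
still satisfies (2). The reduction of its Wach module has a subquotient
\[
0\to\pi^{-p-(p-1)n}\,\mathbb F[[\pi]](1)\to\mathbf M\to\mathbb F[[\pi]]\to0 .
\]
By semisimplicity, $1$ lifts to an element $v\in\mathbf M^0$ with
$\Theta v\in\pi_0^g\mathbf M^0$. Modulo $p$, the element $\pi_0$ is a unit times $\pi^{p-1}$.
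Therefore
\begin{equation}\label{eq:pole}
(\gamma-1)v\in\pi^{(p-1)(g-n)-1}\,\mathbb F[[\pi]](1).
\end{equation}

In Herr's complex \cite{He}, the class of the extension is
$((\varphi-1)v,(\gamma-1)v)$, and $(1,0)$ is a nonzero unramified class in
$H^1(\Q_p,\mathbb F)$. The residue of $f\,d\pi/(1+\pi)$ identifies
$H^2(\Q_p,\mathbb F(1))$ with $\mathbb F$, and the cup product of the two classes is, up to
sign, the residue of $(\gamma-1)v$. By local class field theory this cup product is
a nonzero multiple of the valuation of the extension class, so it is nonzero by
(1). Hence $(\gamma-1)v$ has a pole, and \eqref{eq:pole} gives $n\ge g$.
\end{proof}

We need three global results.

\begin{fact}\label{fact:global}\leavevmode
\begin{enumerate}
\item[(i)] If $p\ge d$ and $k\ge g+2$, every element of $S_k$ lifts to a cusp form in
characteristic zero \cite[Theorem 4.1]{LS}.
\item[(ii)] A cuspidal eigenform in characteristic zero, of scalar weight $k\ge g+1$
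and level prime to $p$, has a $p$-adic representation of $G_\Q$ of dimension $2g+1$
whose Frobenius eigenvalues are its standard Satake parameters. This
representation is crystalline at $p$, with Hodge--Tate weights
$0,\pm(k-1),\dots,\pm(k-g)$ \cite{Ar,Sh}.
\item[(iii)] Let $f$ be an elliptic newform without complex multiplication, of weight
$w+1\ge2$, trivial character and level prime to $p$. There is a Siegel eigenform of
level prime to $p$ and weight $k_i=(g+1-i)w+i$ whose standard Satake parameters are
those of the unitary $\Sym^{2g}f$.
\end{enumerate}
\end{fact}

For (iii), $\Sym^{2g}f$ is cuspidal on $\GL_{2g+1}$ by Newton--Thorne \cite{NT}. It is
self-dual with trivial central character. By \cite[Theorem 1.5.2]{Ar} every member of
the corresponding packet of $\operatorname{Sp}_{2g}$ is automorphic. We take one that
is holomorphic at infinity and unramified wherever $f$ is. It gives an eigenspace
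for the Hecke operators of $\operatorname{Sp}_{2g}$, which contains an
$\mathscr H$-eigenform. Parts (ii) and (iii) rest on Arthur's classification, whose
outstanding ingredients are supplied by \cite{AG} and by the preprint \cite{HD}.
Theorems~\ref{thm:main} and~\ref{thm:shift} do not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The elliptic curve $\mathcal E:y^2+xy=x^3+p$ has $c_4=1$ and discriminant
$-p(1+432p)$. So it is semistable, and its Tate parameter at $p$ has valuation $1$.
Thus $\mathcal E[p]$ is tr\`es ramifi\'ee at $p$, up to an unramified quadratic twist.
The image of Galois is $\GL_2(\Fp)$ by \cite[Theorem 4]{Ma}. By \cite{Wi} and \cite{AS},
$\mathcal E[p]$ comes from a newform $f$ of weight $p+1$, trivial character and level
prime to $p$; it has no complex multiplication, as the image is large. Apply
Fact~\ref{fact:global}(iii) and reduce modulo $p$. We get an eigensystem of degree
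$(p+1)d$. This is even, so some twist $\Phi$ has degree $0$.

Call $k\ge g+2$ \emph{good} if $2k$ is at distance at least $4g$ from $p\Z$. We claim:
\begin{quote}
If $k$ is good and a twist of $\Phi$ occurs in $S_k$, then the interval
$[-\frac k{p-1},\frac k{p-1}]$ meets at least $g$ of the intervals
$I_n=pn-k+[1,g]$, $n\in\Z$.
\end{quote}
By Fact~\ref{fact:global}(i) and the Deligne--Serre lemma, the twist lifts to a
cuspidal eigenform of weight $k$. Let $L$ be a stable lattice in the representation
given by (ii). Twisting does not change standard Satake parameters. So
$L\otimes\mathbb F$ has the same semisimplification as
$\Sym^{2g}\mathcal E[p]\otimes\chi^{-g}$. The latter is absolutely irreducible since
$p>2g$, so the two are isomorphic. At $p$, the classes of the consecutive extensions
are nonzero multiples of the class of $\mathcal E[p]$. This is condition (1) of
Proposition~\ref{prop:local}. The set in condition (2) consists of the integers in
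\[
[k-g,\,k+g-2]\cup[0,\,g-1]\cup[1-k,\,2g-1-k],
\]
and it injects into $\Z/p$ because $k$ is good.

Let $u_i$ be the integers given by the proposition. They increase with $i$, and
$|r_{\pm g}|<k$, so $|u_i|\le k/(p-1)$ for all $i$. Since $u_i\equiv-r_i\pmod p$, the $g$
indices that correspond to the weights $k-1,\dots,k-g$ have $u_i\in\bigcup_nI_n$. No
$I_n$ contains two of the $u_i$, because these differ by at least $g$. The claim
follows.

For (b), put $a=\lfloor gp/2\rfloor-2g$ and $k=(p-1)a$. Then $2k$ is congruent to $4g$ or
$4g+1$ modulo $p$, so $k$ is good. The $I_n$ are the translates of $a+[1,g]$ by multiples
of $p$. The interval $[-a,a]$ lies strictly between $a-gp+[1,g]$ and $a+[1,g]$, so it
meets at most $g-1$ of them. By the claim, no twist of $\Phi$ occurs in $S_k$.

For (a), suppose that a twist of $\Phi$ occurs in $M_k$; in particular $k\ge0$. By
Theorem~\ref{thm:shift}, a twist occurs in $S_{k+j}$ for some $j$ with
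$k_0<j\le k_0+p+1$. If $k+j$ is not good, multiply by the $4g$-th power of the Hasse
invariant; the new weight is good since $p>16g$. In either case we reach a good
weight $k'<k+(5g+1)p$. The claim gives $2k'/(p-1)\ge(g-1)(p-1)$. Hence
\[
k>\tfrac{g-1}2(p-1)^2-(5g+1)p>\tfrac{g-1}2p^2-6gp .\qedhere
\]
\end{proof}

\end{document}
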